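\documentclass{article}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Yang-Baxter maps and conjugation by the sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} A short self-contained proof is given of the
theorem of Goncharenko and Veselov on the Yang-Baxter maps on projectors
and Grassmannians. In suitable variables the map conjugates two matrices
by their sum. The existence of the re-factorization, its uniqueness and
the Yang-Baxter relation then follow from one identity each.}

\subsection*{Introduction.}

Soliton collisions provide natural answers to Drinfeld's question
\cite{D} about set-theoretical solutions of the Yang-Baxter equation, now
called Yang-Baxter maps \cite{V}. Starting from the two-soliton formulas
for the matrix KdV equation \cite{G}, Goncharenko and Veselov \cite{GV}
found such maps, together with their Lax pairs, on the projectors of any
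rank and on the Grassmannians.

Their argument compares kernels and images in a re-factorization problem
at special values of the spectral parameter. This shows what a solution
must be. Its existence needs a further check or the theory of matrix
polynomials \cite{GLR} (see also \cite{Od} for generic matrices). The
Yang-Baxter relation is then deduced from the uniqueness of factorization
for products of three Lax matrices, which remains the standard method.
An alternative criterion (\cite{SV}, \cite[Proposition 1.1]{KKN}) applies
when each output is obtained by acting with a single value of the Lax
matrix. This is so on the Grassmannian, but the image and the kernel of a
general projector are moved by two different values.

In this note we give a proof that uses no factorization theory and no
triple products. We replace a projector $P$ with parameter $\lambda$ by
the matrix $\lambda(2P-I)$, whose square is a scalar. After that the
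spectral parameter and the subspaces play no further role, and the work
is done by the three identities (\ref{one}), (\ref{two}), (\ref{three})
below. They also give the exact domain of the map, its reversibility and
its restriction to the Grassmannian.

The ingredients have predecessors. The variables $\lambda(2P-I)$ and the
conservation of their sum appear in Reshetikhin and Veselov \cite{RV}.
For Hermitian projectors the formula by simultaneous conjugation goes back
to Terng and Uhlenbeck \cite{TU}; see also Li's theorem as stated in
\cite[Theorem 2.2]{LC}, which includes the Yang-Baxter property. Identity
(\ref{three}) is a case of the classical rule for evaluating a product of
non-commutative polynomials \cite[\S 16]{Lam}, and our use of it reverses
the argument of Suris and Veselov \cite{SV}, with a matrix in place of the
spectral parameter. Finally, equations (\ref{vieta}) define the skew
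parallelogram nets of \cite[Exercise 6.19]{BS} and \cite{HSS}. Solved in a
different direction, they give conjugation by a difference, which is known
to be 3D consistent in any associative algebra. The direction needed here
is treated in \cite{HSS} for $2\times2$ matrices by factorizing
polynomials. Our contribution is only to show that for matrices with
scalar squares the three identities make up the whole proof.

\subsection*{The map on projectors as a conjugation.}

Let $V$ be a real or complex vector space of dimension $n$, and let $X$ be
the set of projectors of rank $k$ in $V$. The parameters $\lambda_i$ are
non-zero scalars with $\lambda_i\neq\pm\lambda_j$ for $i\ne j$ (a zero
parameter is discussed at the end). We identify scalars with multiples of
$I$.

For $P_1,P_2\in X$ with images $L_1,L_2$ and kernels $K_1,K_2$ put
\begin{equation}\label{LK}
\tilde L_i=\Bigl(I+\frac{2\lambda_j}{\lambda_i-\lambda_j}P_j\Bigr)L_i,
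\qquad
\tilde K_i=\Bigl(I-\frac{2\lambda_j}{\lambda_i+\lambda_j}P_j\Bigr)K_i,
\end{equation}
where $\{i,j\}=\{1,2\}$. The map of \cite{GV} is
$$R(\lambda_1,\lambda_2):(P_1,P_2)\mapsto(\tilde P_1,\tilde P_2),$$
where $\tilde P_i$ is the projector with image $\tilde L_i$ and kernel
$\tilde K_i$. It is defined when $\tilde L_i\oplus\tilde K_i=V$ for
$i=1,2$. Write $R_{ij}$ for $R(\lambda_i,\lambda_j)$ acting on the factors
$i$ and $j$, in this order, of a power of $X$. The {\it Yang-Baxter
relation} and the {\it reversibility} condition are
\begin{equation}\label{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{21}R_{12}=Id.
\end{equation}
The matrix
$$A(P,\lambda;\zeta)=I+\frac{2\lambda}{\zeta-\lambda}P$$
is called a {\it Lax pair} for $R$ if $(Q_1,Q_2)=R(P_1,P_2)$ is equivalent
to the following identity in $\zeta$:
\begin{equation}\label{Lax}
A(P_1,\lambda_1;\zeta)A(P_2,\lambda_2;\zeta)
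=A(Q_2,\lambda_2;\zeta)A(Q_1,\lambda_1;\zeta).
\end{equation}

Introduce the matrices
$$x=\lambda_1(2P_1-I),\qquad y=\lambda_2(2P_2-I),\qquad s=x+y,$$
so that $x^2=\lambda_1^2$ and $y^2=\lambda_2^2$. Here is the result of
\cite{GV}, with the domains made explicit.

\medskip\noindent{\bf Theorem.}
{\it
\begin{itemize}
\item[\rm(a)] The map $R$ is defined at $(P_1,P_2)$ exactly when $s$ is
invertible, and then $\tilde P_i=sP_is^{-1}$.
\item[\rm(b)] Relation (\ref{Lax}) has a solution in projectors $Q_1,Q_2$
exactly when $s$ is invertible. The solution is unique and equals
$R(P_1,P_2)$.
\item[\rm(c)] The map $R$ preserves its domain and is reversible. It
satisfies the Yang-Baxter relation wherever both sides are defined, which
is on a dense open subset of $X^3$.
\item[\rm(d)] If $V$ is Euclidean or Hermitian and the parameters are
real, then $R$ restricts to an everywhere defined reversible Yang-Baxter
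map on the self-adjoint projectors of rank $k$, that is, on the
Grassmannian $G(k,n)$.
\end{itemize}}

Part (a) is a restatement of (\ref{LK}). Indeed, $2P_i-I$ equals $1$ on
$L_i$ and $-1$ on $K_i$. Hence $s$ acts on $L_i$ as
$(\lambda_i-\lambda_j)+2\lambda_jP_j$ and on $K_i$ as
$-(\lambda_i+\lambda_j)+2\lambda_jP_j$, so that
$$\tilde L_i=sL_i,\qquad \tilde K_i=sK_i.$$
These two subspaces span $sV$. They are therefore complementary exactly
when $s$ is invertible, and then they are the image and the kernel of
$sP_is^{-1}$.

From now on we regard $R$ as the map
\begin{equation}\label{conj}
(x,y)\mapsto(\tilde x,\tilde y)=(sxs^{-1},\,sys^{-1}).
\end{equation}
It treats its two arguments symmetrically, so $R_{21}=R_{12}$, and it
preserves their sum.

\subsection*{Re-factorization and the Lax pair.}

We have $A(P_1,\lambda_1;\zeta)=(\zeta+x)/(\zeta-\lambda_1)$, and
similarly for the other factors. In the unknowns $u=\lambda_1(2Q_1-I)$ and
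$v=\lambda_2(2Q_2-I)$, relation (\ref{Lax}) thus reads
$(\zeta+x)(\zeta+y)=(\zeta+v)(\zeta+u)$, or
\begin{equation}\label{vieta}
v+u=x+y,\qquad vu=xy.
\end{equation}

We claim that for invertible $s$ the pair $(u,v)=(\tilde x,\tilde y)$ is a
solution. Indeed, the sum is preserved, and
$\tilde y\tilde x=s\,yx\,s^{-1}=xy$ because
\begin{equation}\label{one}
s\,yx=xyx+\lambda_2^2\,x=xy\,s.
\end{equation}

Conversely, any solution satisfies
\begin{equation}\label{two}
s(u-y)=(u+v)u-(x+y)y=u^2-y^2=\lambda_1^2-\lambda_2^2.
\end{equation}
This scalar is non-zero, so $s$ is invertible, and $u$ and $v=s-u$ are
determined. This proves (b).

Identity (\ref{two}) also gives a second form of the map:
\begin{equation}\label{Adler}
\tilde x=y+(\lambda_1^2-\lambda_2^2)s^{-1},\qquad
\tilde y=x-(\lambda_1^2-\lambda_2^2)s^{-1}.
\end{equation}
These are the formulas of Adler's map \cite{A} with matrix arguments
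(cf.\ \cite{KKN}). Since $s$ is unchanged, they can be applied a second
time, and they then return $(x,y)$. So $R$ preserves its domain and is
reversible.

The condition on $s$ is not stated in \cite{GV}, but it cannot be omitted.
For example, with $t=\lambda_1+\lambda_2$ the matrices
$$x=\begin{pmatrix}\lambda_1&t\\0&-\lambda_1\end{pmatrix},\qquad
y=\begin{pmatrix}\lambda_2&0\\-t&-\lambda_2\end{pmatrix}$$
come from projectors of rank 1 and have a singular sum, so (\ref{Lax}) has
no solution for them.

\subsection*{The Yang-Baxter relation.}

Write $y*z=(y+z)z(y+z)^{-1}$ for the state of $z$ after its collision with
$y$. Thus $\tilde x=y*x$ and $\tilde y=x*y$. Two successive collisions
give $x*(y*z)=wzw^{-1}$, where
\begin{equation}\label{three}
w=(x+y*z)(y+z)=x(y+z)+(y+z)z=xy+(x+y)z+z^2.
\end{equation}
The last expression involves $x$ and $y$ only through $xy$ and $x+y$. By
(\ref{vieta}) it does not change when $(x,y)$ is replaced by
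$(\tilde y,\tilde x)$. Hence, whenever both sides are defined,
\begin{equation}\label{star}
x*(y*z)=(x*y)*\bigl((y*x)*z\bigr).
\end{equation}

We claim that this is all we need. Indeed, let $z=\lambda_3(2P_3-I)$.
Leaving out the middle components, we have
\begin{align*}
R_{12}R_{13}R_{23}(x,y,z)&=
\bigl((z*y)*((y*z)*x),\ \dots,\ x*(y*z)\bigr),\\
R_{23}R_{13}R_{12}(x,y,z)&=
\bigl(z*(y*x),\ \dots,\ (x*y)*((y*x)*z)\bigr).
\end{align*}
The third components agree by (\ref{star}), and the first by (\ref{star})
with $x$ and $z$ interchanged. The middle components then agree because
both triples have the sum $x+y+z$.

To see that both sides are defined on a dense open set, fix $P\in X$ and
write $P_i=g_iPg_i^{-1}$. The determinants of the six sums to be inverted
are rational functions of $g_1,g_2,g_3$. They are defined and non-zero at
$g_1=g_2=g_3=I$, where each sum has the form
$(\lambda_i+\lambda_j)(2P-I)$. This proves (c).

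\subsection*{Special cases: Grassmannians and matrix solitons.}

Suppose that $P_1,P_2$ are self-adjoint and the parameters are real. Then
the operators $2P_i-I$ are isometries. If $se=0$ for a vector $e$, then
$$|\lambda_1|\,\|e\|=\|xe\|=\|ye\|=|\lambda_2|\,\|e\|,$$
so $e=0$. Thus $s$ is always invertible, and $\tilde x,\tilde y$ are
self-adjoint by (\ref{Adler}). By (b) and (c), the first formula in
(\ref{LK}) defines a reversible Yang-Baxter map on the whole of $G(k,n)$,
with the Lax pair $A$. This proves (d) and completes the proof of the
theorem.

A reality assumption is necessary in (d). The map depends only on
$\lambda_1/\lambda_2$, and conservation of the sum gives
$\lambda_1(\tilde P_1-P_1)=-\lambda_2(\tilde P_2-P_2)$. If the ratio is
not real, all four projectors can be self-adjoint only at a fixed point of
$R$.

Now let $k=1$, without assuming self-adjointness. Then
$P_i=\xi_i\otimes\eta_i/(\xi_i,\eta_i)$, where the vector $\xi_i$ and the
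covector $\eta_i$ are defined up to scale. By reversibility
$\tilde P_i=sP_is^{-1}=s^{-1}P_is$, so $\tilde P_i$ corresponds to the
vector $s\xi_i$ and the covector $\eta_is$. Dividing both by
$\lambda_i-\lambda_j$, we obtain
$$\tilde\xi_i=\xi_i+
\frac{2\lambda_j(\xi_i,\eta_j)}{(\lambda_i-\lambda_j)(\xi_j,\eta_j)}\,\xi_j,
\qquad
\tilde\eta_i=\eta_i+
\frac{2\lambda_j(\xi_j,\eta_i)}{(\lambda_i-\lambda_j)(\xi_j,\eta_j)}\,\eta_j.$$
This is the collision law for the amplitudes of two matrix KdV solitons
\cite{G,GV}.

If one of the parameters is zero, the proof of (a) is unchanged. Relation
(\ref{Lax}) for $Q_i=\tilde P_i$, the relations (\ref{YB}) and the
preservation of self-adjointness extend to this case by continuity. Only
the uniqueness in (b) is lost, as it must be, since $A(P,0;\zeta)=I$.

Finally, the proof of (\ref{YB}) for the map (\ref{conj}) used only the
fact that $x^2,y^2,z^2$ are central. It therefore applies to projectors of
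different ranks, and to elements with central squares in any associative
ring with unit, wherever the required sums are invertible.

\end{document}
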